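\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}[Th]{Lemma}
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Def}[Th]{Definition}
\newcommand{\F}{\mathcal F}

\title[From collapsing to concave envelopes]{From collapsing to concave envelopes: large deviations for particle systems with any number of classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the large deviation rate functional for the invariant measures of the $k$-class asymmetric simple exclusion process (ASEP) and of the $k$-class Hammersley--Aldous--Diaconis (HAD) process on a torus, for every $k$ and every density profile. This solves a nonconvex variational problem posed by Gabrielli, who solved it for $k=2$. The answer is the entropy of the slope of a single concave envelope, built by linear algebra from the supports of the classes. For the ASEP on $N$ sites with backward rate $q_N$, the formula holds if and only if $N(1-q_N)\to\infty$. The minimizer is unique up to a pointwise permutation of its components. It is unique for three classes, and need not be for five or more.
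\end{abstract}

\maketitle

\section{Introduction}

In the steady state of a particle system that carries a current, the cost of a density profile is usually a nonlocal functional, and it has been computed for few models. One route starts from an exact representation of the invariant measure, as in \cite{DLS} for the open asymmetric exclusion process and in \cite{V} for the open symmetric process with several species. See also \cite{GI} for measures of matrix product form. A second route is dynamical and minimizes the cost of a trajectory ending at the given profile \cite{BDGJL}.

We follow the first route, for multiclass systems on a torus. The invariant measures of the totally asymmetric exclusion process (TASEP) and of the HAD process are images of independent uniform configurations under a \emph{collapsing procedure}, due to Angel \cite{A} and to Ferrari and Martin \cite{FM1,FM2}. Gabrielli \cite{G} deduced a large deviation principle (LDP) whose rate is the least entropy of $k$ densities that collapse to the given profile. His main theorems solve this problem for $k=2$, by taking concave envelopes on the intervals free of second class particles. For $k>2$ he showed that the constraint is not convex, and left open both the value of the minimum and the uniqueness of the minimizer. We are not aware of a later solution, even for $k=3$.

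Here we solve the problem for all $k$. Let $\rho_i$ be the density of particles of class at most $i$, let $m_i$ be its mass, and let $h$ be the entropy function of the one-class model. Theorems \ref{ThASEP} and \ref{ThHAD} give the rate as
$$
S_k(\rho)=\int h(\rho_k(u))\,du+\int_0^{k-1}h(F_\rho'(s))\,ds-\sum_{i=1}^kh(m_i)\ .
$$
The function $F_\rho$ is the concave envelope of the points $(\sum_i|A_i|,\sum_i\int_{A_i}\rho_i)$, where $(A_1,\dots,A_{k-1})$ ranges over a family of sets that depends only on the supports of the classes. The same densities minimize every convex entropy at once, and they are unique up to a pointwise permutation (theorem \ref{ThVar}). Using Martin's construction \cite{M}, we extend the result from the TASEP to the ASEP and find the exact range of asymmetries in which it holds.

For three classes the formula reduces to a rule on intervals, and the minimizer is unique. From five classes on, uniqueness can fail. We do not decide uniqueness for $k=4$. For general $k$ the family of sets is defined by linear algebra. This reflects a real feature of the functional: we show that evaluating $S_k$ on step profiles includes Horn's problem on the eigenvalues of sums of Hermitian matrices.

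The envelope $F_\rho$ is a limit of Harder--Narasimhan polygons \cite{HN} of generic quiver representations with flags. Semicontinuity and passage to a graded object (lemmas \ref{generic} and \ref{split}) are standard devices of that theory. Subrepresentations of generic representations were studied in \cite{S}, and their positions relative to flags in \cite{BVW}. The idea that such polygons describe piecewise linear combinatorics is familiar from \cite{BKT}. The new step is to match the collapsing procedure with operations on these representations.

Section \ref{models} defines the processes and section \ref{colla} recalls the collapsing of densities. In section \ref{inv} we describe the invariant measures and compare the ASEP with the TASEP. Section \ref{chains} contains the linear algebra, which section \ref{collachains} relates to collapsing on a grid. In section \ref{envelope} we pass to the continuum and solve the variational problem. The LDPs are proved in section \ref{ldp}. Section \ref{few} treats two and three classes, and section \ref{many} contains the examples with more classes.

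\section{Multiclass models}\label{models}

Let $\Lambda:=\mathbb R/\mathbb Z$, and let $\mathcal M$ be the space of finite positive measures on $\Lambda$ with the weak topology. We fix $k\geq2$ and $0<m_1<\dots<m_k$.

\subsection{ASEP}
Assume $m_k<1$ and let $q\in[0,1)$. Each site of $\mathbb Z_N$ holds a particle of one of the classes $1,\dots,k$, or a hole, which counts as class $k+1$. The contents of $x$ and $x+1$ are exchanged at rate $1$ if the class at $x$ is the larger one, and at rate $q$ otherwise. The TASEP is the case $q=0$. There are $[Nm_i]$ particles of class at most $i$, and $\eta_i$ denotes the indicator of their positions. We set
$$
\pi_N:=\Big(\frac1N\sum_x\eta_i(x)\delta_{x/N}\Big)_{i\leq k}\in\mathcal M^k\ ,\qquad h(x):=x\log x+(1-x)\log(1-x)\ ,
$$
with $h=+\infty$ outside $[0,1]$.

\subsection{HAD process}
A state is an increasing sequence of $k$ subsets of $\Lambda$, the $i$-th having $[Nm_i]$ points. At each mark $(u,t)$ of a rate one Poisson process on $\Lambda\times\mathbb R^+$, in every subset the nearest point to the left of $u$ jumps to $u$. The $i$-th component of $\pi_N$ gives mass $1/N$ to each point of the $i$-th subset. For this model $h(x):=x\log x$, with $h=+\infty$ for $x<0$.

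\section{Collapsing densities}\label{colla}

We identify functions on $\Lambda$ with periodic functions on $\mathbb R$, and allow them to be negative. For $f,g\in L^1(\Lambda)$ with $\int f<\int g$, the \emph{flux} and the \emph{collapse} of $f$ on $g$ are
$$
J(v):=\max_{u\leq v}\int_u^v(f-g)\ ,\qquad C_g[f]:=f-J'\ .
$$
The maximum is attained in $[v-1,v]$. By Skorokhod's reflection lemma (see also \cite[section 5]{G}), the absolutely continuous periodic function $a=J$ satisfies
\begin{equation}\label{sko}
a\geq0\ ,\qquad r:=f-a'\leq g\ ,\qquad a\,(g-r)=0\qquad\text{a.e.}
\end{equation}
It is the only such function. Indeed
\begin{equation}\label{balance}
a(v)=a(u)+\int_u^v(f-g)+\int_u^v(g-r)
\end{equation}
gives $a\geq J$. Taking for $u$ the last point of the support of $(g-r)du$ in $(-\infty,v]$ gives $a\leq J$.

Almost everywhere, $C_g[f]$ equals $g$ on $\{J>0\}$ and $f$ on $\{J=0\}$. Since $J$ is nondecreasing in $f$, so is $C_g[f]$.

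A \emph{partition} is a set $P=\{u_t\}_{t\in\mathbb Z_n}$ of $n\geq3$ cyclically ordered points of $\Lambda$. Its \emph{cells} are $I_t:=(u_{t-1},u_t]$. A \emph{grid} is a partition with equal cells, and $f(t)$ denotes the value on $I_t$ of a step function on the grid. For step functions we put
$$
a(t):=\max_{s\leq t}\sum_{s<s'\leq t}(f-g)(s')=nJ(u_t)\ ,\qquad \bar C_g[f](t):=f(t)-a(t)+a(t-1)\ .
$$
Thus $r=\bar C_g[f]$ is the cell average of $C_g[f]$. As above, $a$ is characterized by
\begin{equation}\label{dsko}
a\geq0\ ,\qquad r(t)=f(t)-a(t)+a(t-1)\leq g(t)\ ,\qquad a(t)\,(g(t)-r(t))=0\ .
\end{equation}

\begin{Le}\label{cont}
Let $f^n,g^n$ be step functions on grids with vanishing mesh. If they converge weakly in $L^1$ to $f,g$ with $\int f<\int g$, then $\bar C_{g^n}[f^n]\to C_g[f]$ weakly in $L^1$.
\end{Le}
\begin{proof}
Both sequences are uniformly integrable, so their primitives converge uniformly, and so do the fluxes. Hence the primitives of $\bar C_{g^n}[f^n]$ converge to that of $C_g[f]$. The functions $\bar C_{g^n}[f^n]$ lie between $\min\{f^n,g^n\}$ and $g^n$, so they are uniformly integrable too.
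\end{proof}

A tuple of integrable functions is \emph{ordered} if $\rho_1\leq\dots\leq\rho_k$ a.e. It is a \emph{$k$-profile} if, in addition, the integrals increase strictly. For $\psi\in L^1(\Lambda)^k$ with strictly increasing integrals, set $\mathcal C_1(\psi_1):=\psi_1$ and
\begin{equation}\label{rec}
\mathcal C_k(\psi):=(C_{\psi_k}[\phi_1],\dots,C_{\psi_k}[\phi_{k-1}],\psi_k)\ ,\qquad \phi:=\mathcal C_{k-1}(\psi_1,\dots,\psi_{k-1})\ .
\end{equation}
This is a $k$-profile. The \emph{fiber} of a profile $\rho$ is $\F(\rho):=\{\psi:\mathcal C_k(\psi)=\rho\}$. It contains $\rho$, and all its elements have $\psi_k=\rho_k$.

\section{Invariant measures}\label{inv}

Martin \cite[Algorithm 2 and Theorem 1.2]{M} proved that the following recursion samples the invariant measure of the $k$-class ASEP. Take a stationary configuration with $k-1$ classes (uniform if $k=2$) and an independent uniform set of $[Nm_k]$ sites, called services. Treat the particles one at a time, in increasing order of class. A particle takes the service at its own site if there is one and it is free. Otherwise it takes the $j$-th free service to its right, within one turn, with probability proportional to $q^{j-1}$. The services left free at the end receive class $k$.

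For $q=0$ each step is the collapsing $\bar C$ on $N$ cells \cite{FM1}, and the HAD process has the analogous representation \cite{FM2}. The contraction principle then gives our starting point.

\begin{Pro}[{\cite[section 9]{G}}]\label{start}
Under the invariant measure of the $k$-class TASEP or HAD process, $\pi_N$ satisfies an LDP with speed $N$ and good rate function
\begin{equation}\label{var}
S_k(\rho)=\inf_{\psi\in\F(\rho)}\sum_{i=1}^k\Big(\int_\Lambda h(\psi_i)-h(m_i)\Big)
\end{equation}
if $\rho$ is a $k$-profile with masses $m_1,\dots,m_k$, and $S_k(\rho)=+\infty$ otherwise.
\end{Pro}

\begin{Le}\label{equiv}
If $N(1-q_N)\to\infty$, the ASEP with $q=q_N$ satisfies the same LDP as the TASEP.
\end{Le}
\begin{proof}
Run the recursions for $q$ and for $0$ with the same uniform sets. Let $G$ be the total number of times, in the first one, that a particle passes over a free service. It is a sum of at most $kN$ terms. Conditionally on the past, each term is at least $s$ with probability at most $q^s$, so it is dominated by an exponential variable of rate $1-q$. Hence
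\begin{equation}\label{tail}
\mathbb P(G>L^2)\leq2^{kN}e^{-(1-q)L^2/2}\ .
\end{equation}
Take $L=[\epsilon N]$ with $\epsilon<\min_i(m_{i+1}-m_i)$ and $N$ large, and suppose $G\leq L^2$.

Consider one step of the recursion. Let $g$ be the indicator of the services, and let $f$ and $r$ be the indicators of the particles of class at most $i$ before and after they move. Let $a(x)$ count those that cross the bond $(x,x+1)$. Then the first two relations of \eqref{dsko} hold. A service with $g(x)-r(x)=1$ was free while all these particles were treated, so $\sum_xa(x)(g-r)(x)\leq L^2$.

Given $y$, look at the $L$ nearest sites $x\leq y$ with $(g-r)(x)=1$. One of them has $a(x)\leq L$. The discrete form of \eqref{balance} now gives $a^0\leq a\leq a^0+2L$, where $a^0$ is the solution of \eqref{dsko}.

On primitives, the collapsing acts by $X\mapsto X-a^0=\min_{x\leq\cdot}\{X(x)+\sum_{x<z\leq\cdot}g(z)\}$, which is $1$-Lipschitz in the uniform norm. By induction, the two final configurations have primitives within distance $2kL$. The integrals of a $1$-Lipschitz function against corresponding components of the two empirical measures thus differ by at most $2k\epsilon$. By \eqref{tail} the two sequences are exponentially equivalent, and \cite[Theorem 4.2.13]{DZ} applies.
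\end{proof}

\section{Chains of flags}\label{chains}

A \emph{chain} $M$ of rank $d$ on a partition consists of:
\begin{itemize}
\item for each cell $I_t$, a complex vector space $V_t$ of dimension $d$ with a complete flag $V_t=V_t^1\supset V_t^2\supset\dots\supset V_t^{d+1}=0$;
\item for each point $u_t$, a linear map $T_t:V_{t+1}\to V_t$ with $T_tV_{t+1}^i\subseteq V_t^i$ for all $i$.
\end{itemize}
In suitable bases this is a cyclic sequence of lower triangular matrices. We say that $T_t$ is \emph{cut at level $j$} if its $j$-th diagonal entry vanishes, that is, if $T_tV_{t+1}^j\subseteq V_t^{j+1}$. We say that it is \emph{singular on $V^c$} if it is not injective on $V^c_{t+1}$. This happens exactly when it is cut at some level $\geq c$.

A \emph{subchain} $W$ is a family of subspaces $W_t\subseteq V_t$ with $T_tW_{t+1}\subseteq W_t$. Its \emph{type} is the tuple of step functions
$$
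w_i:=\dim(W_t\cap V_t^i)-\dim(W_t\cap V_t^{i+1})\in\{0,1\}\quad\text{on }I_t\ .
$$
For an ordered tuple $r$ with at least $d$ components and $\theta\in\mathbb R$, put
$$
D_\theta(W):=\sum_{i=1}^d\int_\Lambda w_i\,(r_i-\theta)\ ,\qquad \Phi(M,r)(\theta):=\max_WD_\theta(W)\ .
$$
An inequality between functions of $\theta$ is always meant for all $\theta$. Summation by parts gives
\begin{equation}\label{abel}
D_\theta(W)=\sum_t\Big[\dim W_t\int_{I_t}(r_1-\theta)+\sum_{c=2}^d\dim(W_t\cap V_t^c)\int_{I_t}(r_c-r_{c-1})\Big]\ .
\end{equation}
So, when the $\dim W_t$ are fixed, $D_\theta$ is nondecreasing in each $\dim(W_t\cap V_t^c)$.

\begin{Le}\label{generic}
Let $X$ be the vector space of sequences of lower triangular matrices having a prescribed set of cuts. Almost every $M\in X$ has no other cut and has the following property. If $W$ is a subchain of $M$, then every $M'\in X$ has a subchain $W'$ with
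$$
\dim W'_t=\dim W_t\ ,\qquad \dim(W'_t\cap V^c_t)\geq\dim(W_t\cap V^c_t)\quad\text{for all }t,c\ .
$$
In particular $\Phi(M,r)\leq\Phi(M',r)$ for all ordered $r$.
\end{Le}
\begin{proof}
Fix the dimensions and the lower bounds. The pairs $(M',W')$ that satisfy them form a Zariski closed subset of the product of $X$ with some Grassmannians. Its projection on $X$ is closed, because Grassmannians are projective. The projection is therefore all of $X$ or a null set. There are finitely many such projections, and we take $M$ outside the null ones.
\end{proof}

We call such an $M$ \emph{generic} for the given cuts.

Suppose that a chain is the direct sum of two subchains $M'$ and $M''$, and that each $V_t^c$ is the sum of its intersections with them. Then
\begin{equation}\label{sum}
\text{$D_\theta$ attains its maximum at some $U'\oplus U''$ with $U'\subseteq M'$, $U''\subseteq M''$.}
\end{equation}
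Indeed, given $U$, let $U'=U\cap M'$ and let $U''$ be the projection of $U$ on $M''$. Then $\dim(U_t\cap V_t^c)\leq\dim(U'_t\cap V_t^c)+\dim(U''_t\cap V_t^c)$, with equality for $c=1$.

\begin{Le}\label{split}
Let the subchain $W$ maximize $D_{\theta_0}$ for some $\theta_0$. Give $M':=W\oplus M/W$ the flags $(W_t\cap V_t^c)\oplus(V_t^c+W_t)/W_t$. Then $M'$ is a chain with all the cuts of $M$, and $\Phi(M',r)\leq\Phi(M,r)$.
\end{Le}
\begin{proof}
The new flags have the right dimensions, and an inclusion $T_tV_{t+1}^i\subseteq V_t^j$ passes to both summands. By \eqref{sum} it suffices to consider $X\oplus Y/W$, where $X\subseteq W\subseteq Y$ are subchains of $M$. Since $Y_t\cap(V_t^c+W_t)=(Y_t\cap V_t^c)+W_t$, its value is $D_\theta(X)+D_\theta(Y)-D_\theta(W)$.

For $\theta\geq\theta_0$ we have $D_\theta(Y)-D_\theta(W)\leq D_{\theta_0}(Y)-D_{\theta_0}(W)\leq0$. For $\theta\leq\theta_0$ we have likewise $D_\theta(X)\leq D_\theta(W)$. In both cases the value is at most $\Phi(M,r)(\theta)$.
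\end{proof}

Now let $r$ be an ordered tuple of step functions on a grid. We call $(M,r)$ \emph{adapted} if, for $j<d$, the map $T_t$ is cut at level $j$ whenever $r_j(t)<r_{j+1}(t)$.

\begin{Le}\label{flag}
Let $(M,r)$ be adapted and $2\leq c\leq d$. Suppose that
$$
r_c(t)=\dots=r_d(t)\ ,\qquad r_{c-1}(t+1)=r_c(t+1)\ ,
$$
that $T_t$ is cut at level $c-1$, and that $T_{t+1}$ is singular on $V^c$. By changing only the flag of $V_{t+1}$ we can obtain whichever one we choose of the following:
\begin{itemize}
\item[(a)] $T_t$ is singular on $V^c$;
\item[(b)] $T_{t+1}$ is cut at level $c-1$.
\end{itemize}
The new pair is adapted, $\Phi$ is unchanged, and a cut of $T_{t+1}$ at level $d$ is kept.
\end{Le}
\begin{proof}
Let $l$ be the lowest level $\geq c$ at which $T_{t+1}$ is cut. Then $r_{c-1}=\dots=r_l$ on $I_{t+1}$, so $V_{t+1}^c,\dots,V_{t+1}^l$ do not enter \eqref{abel}. We change only these subspaces.

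The space $X:=T_{t+1}V^c_{t+2}+V_{t+1}^{l+1}$ is a proper subspace of $V^c_{t+1}$. For (a), choose $v\neq0$ in $V_{t+1}^{c-1}\cap\ker T_t$. For (b), choose $v=T_{t+1}v'$ with $v'\in V_{t+2}^{c-1}\setminus V_{t+2}^c$. Let $H$ be a hyperplane of $V_{t+1}^{c-1}$ containing $X$ and $v$. Since $T_t$ is cut at level $c-1$, we get induced maps
$$
V_{t+2}^c/V_{t+2}^{l+1}\ \xrightarrow{\ B\ }\ H/V_{t+1}^{l+1}\ \xrightarrow{\ A\ }\ V_t^c/V_t^{l+1}
$$
between spaces of equal dimension, and $AB$ preserves the flags.

There is a flag in the middle space for which both $A$ and $B$ preserve the flags. To see this, let $L$ and $L'$ be the lines of the flags in the first and last space. If $BL\neq0$, take $BL$ as the middle line. Otherwise take any line in $A^{-1}L'$, which is not zero. Then divide by the three lines and repeat.

The preimage of this flag in $H$ gives the new $V^c_{t+1}=H,\dots,V_{t+1}^l$. The choice of $v$ gives (a) or (b). The map $T_t$ keeps its cuts at levels $<c$, and $T_{t+1}$ keeps those at levels $<c-1$ and $\geq l$. Adaptedness requires no others.
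\end{proof}

\section{Collapsing chains}\label{collachains}

Fix a grid with $n$ cells. For an ordered $k$-tuple $r$ of step functions, prescribe a cut of $T_t$ at level $j<k$ whenever $r_j(t)<r_{j+1}(t)$. Define:
\begin{itemize}
\item $\bar\Phi_r:=\Phi(M,r)$, with $M$ generic of rank $k-1$ for these cuts;
\item $\bar\Psi_r:=\Phi(M,r)$, with $M$ generic of rank $k$ for these cuts together with a cut of every map at level $k$.
\end{itemize}
For $k=1$ we put $\bar\Phi_r=0$. Add to the first chain a last level with zero maps. Lemma \ref{generic} and \eqref{sum} then give
\begin{equation}\label{top}
\bar\Psi_r(\theta)\leq\bar\Phi_r(\theta)+\int(r_k-\theta)_+\ .
\end{equation}

To \emph{move an amount $\beta$ of class $c$} from one cell to another means to subtract $\beta$ from all components of index $\geq c$ in the first cell and add it to them in the second. If the move is from $I_{t+1}$ to $I_t$, then $D_\theta(W)$ changes by $\beta\,\delta(W)/n$, where
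$$
\delta(W):=\dim(W_t\cap V_t^c)-\dim(W_{t+1}\cap V_{t+1}^c)\ .
$$
If $T_t$ is not singular on $V^c$, then $\delta(W)\geq0$ for every $W$.

\begin{Le}\label{forward}
Let $f$ be an ordered $d$-tuple of step functions and $g$ a step function with $\int f_d<\int g$. Put $r:=(\bar C_g[f_1],\dots,\bar C_g[f_d],g)$. Then $\bar\Phi_r\leq\bar\Psi_f$.
\end{Le}
\begin{proof}
Let $a_1\leq\dots\leq a_d$ be the solutions of \eqref{dsko}, and put $a_0:=0$ and $b_c:=a_c-a_{c-1}$. Number the cells so that $r_d(n)<g(n)$. Then $a_i(0)=a_i(n)=0$ for all $i$.

Start from the adapted pair that defines $\bar\Psi_f$. For $t=1,\dots,n-1$, and for each $t$ for $c=d,\dots,1$, we move the amount $b_c(t)$ of class $c$ from $I_t$ to $I_{t+1}$. This turns $f$ into $(r_1,\dots,r_d)$. We modify the chain along the way, so that the pair stays adapted, $\Phi$ does not increase, and no map other than $T_t$ loses a cut at level $d$. If $b_c(t)=0$ we do nothing.

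Let $b_c(t)>0$. Just before the move, the $i$-th component on $I_t$ is $r_i(t)+a_{\min\{i,c\}}(t)$. Since $a_c(t)>0$, we have $r_c(t)=\dots=r_d(t)=g(t)$. So the components of index $\geq c$ agree on $I_t$. If $c\geq2$, they exceed the component of index $c-1$ by at least $b_c(t)$, and therefore $T_t$ is cut at level $c-1$. Also, $T_{t+1}$ is still cut at level $d$.

If $c\geq2$ and $T_{t+1}$ is not cut at level $c-1$, all the hypotheses of lemma \ref{flag} hold, and we use (b) to create this cut. Next, replace the chain by a generic one with the same cuts, except those of $T_t$ at levels $\geq c$. The pair is still adapted and $\Phi$ has not increased. Now $T_t$ is not singular on $V^c$, so the move does not increase $\Phi$. The pair stays adapted, because the only new cut it can require is that of $T_{t+1}$ at level $c-1$.

At the end, $T_t$ is still cut at level $d$ whenever $a_d(t)=0$, and hence whenever $r_d(t)<g(t)$. So the final chain has all the cuts that define $\bar\Phi_r$, and lemma \ref{generic} concludes.
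\end{proof}

\begin{Le}\label{backward}
Let $r=(r_1,\dots,r_d,g)$ be an ordered tuple of step functions with $r_d\neq g$. There is an ordered $d$-tuple $f$ of step functions with $\bar C_g[f_i]=r_i$ for all $i$ and $\bar\Psi_f\leq\bar\Phi_r$. Moreover
\begin{equation}\label{ui}
\int(f_d-\theta)_+\leq\sum_{i\leq d}\int(r_i-\theta)_+\ ,\qquad \int(\theta-f_1)_+\leq\sum_{i\leq d}\int(\theta-r_i)_+\ .
\end{equation}
\end{Le}
\begin{proof}
Start from the adapted pair that defines $\bar\Phi_r$, numbered so that $T_n$ is cut at level $d$. We perform steps $(t,c)$ for $t=n-1,\dots,1$, and for each $t$ for $c=1,\dots,d$. Step $(t,c)$ makes $T_t$ singular on $V^c$. It keeps the pair adapted, does not increase $\Phi$, and keeps $T_{t+1},\dots,T_n$ cut at level $d$.

If $T_t$ is already singular on $V^c$, we do nothing. Otherwise $T_t$ has no cut at a level $\geq c$, so the components of index $\geq c$ agree on $I_t$. If $c\geq2$, the previous step shows that $T_t$ is cut at level $c-1$. Hence moving class $c$ from $I_{t+1}$ to $I_t$ keeps the pair adapted.

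Move the largest amount for which the tuple stays ordered and the function $\Phi$ stays unchanged. For $c\geq2$ this amount is bounded by the ordering. For $c=1$ it is finite because some subchain has $\delta(W)=1$: take the whole space in every cell except $I_{t+1}$, and there a hyperplane containing the image of $T_{t+1}$. After the move there are two cases.

\emph{Case 1: $c\geq2$ and the components of index $c-1$ and $c$ agree on $I_{t+1}$.} Lemma \ref{flag}(a) completes the step.

\emph{Case 2: otherwise.} Then some subchain $W$ with $\delta(W)>0$ maximizes $D_{\theta_0}$ for some $\theta_0$. If not, for each of the finitely many types with $\delta>0$, the function $\theta\mapsto\Phi(\theta)-D_\theta(W)$ would be positive and piecewise affine with finitely many pieces. It would then be bounded away from zero, and we could have moved more. Replace $M$ by $W\oplus M/W$, as in lemma \ref{split}. Since $\delta(W)>0$, the space $W_{t+1}\cap V^c_{t+1}$ is not mapped onto $W_t\cap V_t^c$. These are now direct summands, so $T_t$ is singular on $V^c$.

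Let $f$ be the final tuple. All maps are now cut at level $d$, so $\bar\Psi_f\leq\bar\Phi_r$. Let $a_i(t)\geq0$ be the total amount of classes $\leq i$ moved from $I_{t+1}$ to $I_t$. Then $r_i(t)=f_i(t)-a_i(t)+a_i(t-1)$ and $a_i(n)=0$. Suppose $t<n$ and $r_i(t)<g(t)$. Initially $T_t$ has a cut at a level $\geq i$, and the steps $(s,c)$ with $s>t$ keep it. So the steps $(t,c)$ with $c\leq i$ do nothing, and $a_i(t)=0$. This proves \eqref{dsko}, that is, $\bar C_g[f_i]=r_i$.

For \eqref{ui} we test $\bar\Psi_f(\theta)\leq\bar\Phi_r(\theta)\leq\sum_{i\leq d}\int(r_i-\theta)_+$ on two subchains. The first is $W_t=V_t^d$ where $f_d(t)>\theta$, and $W_t=0$ elsewhere. For the second, let $l$ be the lowest cut of $T_t$, so that $f_1(t)=\dots=f_l(t)$. Where $f_1(t)<\theta$, let $W_t$ be a hyperplane containing $T_tV_{t+1}+V_t^{l+1}$, and elsewhere let $W_t=V_t$. Its value is $\sum_i\int(f_i-\theta)+\int(\theta-f_1)_+$. Since $\int f_i=\int r_i$, the second bound follows.
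\end{proof}

\section{The concave envelope}\label{envelope}

Let $\rho$ be a $k$-profile. For $j<k$, let $Z_j$ be the closed support of the measure $(\rho_{j+1}-\rho_j)du$, that is, of the particles of class $j+1$. A \emph{$\rho$-chain} on a partition $P$ is a chain of rank $k-1$ such that $T_t$ is cut at level $j$ whenever $u_t\in Z_j$.

\begin{Def}\label{defF}
A tuple $A=(A_1,\dots,A_{k-1})$ of unions of cells of $P$ is \emph{admissible on $P$} if every $\rho$-chain on $P$ has a subchain $W$ with
$$
\dim(W_t\cap V_t^c)\geq\#\{i\geq c:\ I_t\subseteq A_i\}\quad\text{for all $t,c$, with equality for }c=1\ .
$$
It is \emph{admissible} if it is admissible on some partition. We denote by $F_\rho$ the least concave function on $[0,k-1]$ such that
$$
F_\rho\Big(\sum_i|A_i|\Big)\geq\sum_i\int_{A_i}\rho_i\qquad\text{for every admissible }A\ .
$$
\end{Def}

Admissibility depends only on $Z_1,\dots,Z_{k-1}$. By lemma \ref{generic} it can be tested on a single generic $\rho$-chain $M_P$. It is preserved when points are added to $P$. Indeed, a generic chain with no cuts at the new points has isomorphisms of flags there, so it has the required subchain, and lemma \ref{generic} transfers this to every $\rho$-chain. We set
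$$
\Phi_\rho(\theta):=\sup_s\,\{F_\rho(s)-\theta s\}=\sup_{A\text{ admissible}}\ \sum_i\int_{A_i}(\rho_i-\theta)=\sup_P\Phi(M_P,\rho)(\theta)\ ,
$$
and $\Psi_\rho(\theta):=\Phi_\rho(\theta)+\int(\rho_k-\theta)_+$. For $k=1$ we put $\Phi_\rho=0$.

\begin{Le}\label{liminf}
Let $r^n$ be ordered $k$-tuples of step functions on grids with vanishing mesh, converging to $\rho$ weakly in $L^1$. Then $\liminf_n\bar\Psi_{r^n}\geq\Psi_\rho$.
\end{Le}
\begin{proof}
Fix $\theta$ and a tuple $A$ admissible on $P$. Let $B$ be the union of small disjoint arcs $B_p$ centered at the points $p\in P$. By weak convergence, for large $n$ and every $p\in P\cap Z_j$, the tuple $r^n$ prescribes a cut at level $j$ at some grid point of $B_p$.

Let $M$ be generic of rank $k$, with all the cuts at level $k$ but only those other cuts of $r^n$ that lie in $B$. Then $\Phi(M,r^n)\leq\bar\Psi_{r^n}$. The spaces $V_t/V_t^k$ form a chain of rank $k-1$ whose maps outside $B$ are isomorphisms of flags. Identify the spaces along these isomorphisms and compose the maps inside each $B_p$. The result is a $\rho$-chain on $P$, so it has a subchain as in definition \ref{defF}. Extend this by taking images in the cells inside $B$, and let $\widehat W_t\subseteq V_t$ be the preimages.

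Put $W_t:=T_t\widehat W_{t+1}$ if $u_t\notin B$ and $r_k^n(t)\leq\theta$, and $W_t:=\widehat W_t$ otherwise. This is a subchain of $M$. In the first case $T_t$ kills $V_{t+1}^k$ and is bijective on the quotients, so $W_t$ projects isomorphically onto $\widehat W_t/V_t^k$. Hence, if $B'$ is the union of the cells that meet $B$,
$$
D_\theta(W)\geq\sum_{i<k}\int_{A_i}(r_i^n-\theta)+\int(r_k^n-\theta)_+-2\sum_{i\leq k}\int_{B'}|r_i^n-\theta|\ .
$$
Let $n\to\infty$, using that the middle term is weakly lower semicontinuous. Then shrink $B$, using uniform integrability, and take the supremum over $A$.
\end{proof}

\begin{Le}\label{limsup}
There are grids with vanishing mesh and ordered tuples $r^n$ of step functions on them such that $r^n\to\rho$ in $L^1$ and $\limsup_n\bar\Phi_{r^n}\leq\Phi_\rho$. By \eqref{top}, also $\limsup_n\bar\Psi_{r^n}\leq\Psi_\rho$.
\end{Le}
\begin{proof}
Put $\mu_j:=\rho_{j+1}-\rho_j$, and take a uniformly shifted grid with $n$ cells. The expected integral of $\mu_j$ over the cells $I_t$ with $u_t\notin Z_j$ is
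$$
\int_{Z_j}\mu_j(u)\ n\,\big|[u,u+1/n]\setminus Z_j\big|\,du\ .
$$
It tends to zero by Lebesgue's density theorem and dominated convergence. Choose grids $P_n$ along which these integrals tend to zero for all $j$.

Let $r_1^n$ be the cell average of $\rho_1$. Let $r^n_{j+1}-r^n_j$ be the cell average of $\mu_j$ where $u_t\in Z_j$, and zero elsewhere. Then $r^n\to\rho$ in $L^1$. The chain $M_{P_n}$ has all the cuts prescribed by $r^n$, so
$$
\bar\Phi_{r^n}\leq\Phi(M_{P_n},r^n)\leq\Phi_\rho+\sum_i\|r_i^n-\rho_i\|_1\ .\qedhere
$$
\end{proof}

\begin{Pro}\label{recursion}
Let $k\geq2$. Every $(k-1)$-profile $\phi$ with $C_{\rho_k}[\phi_i]=\rho_i$ for all $i<k$ satisfies $\Psi_\phi\geq\Phi_\rho$. For at least one such $\phi$, equality holds for all $\theta$.
\end{Pro}
\begin{proof}
Given $\phi$, take $f^n\to\phi$ from lemma \ref{limsup}, and let $g^n$ be the cell average of $\rho_k$. By lemma \ref{cont}, the tuples $r^n$ of lemma \ref{forward} converge weakly to $\rho$. Lemma \ref{liminf}, inequality \eqref{top} and lemma \ref{forward} give
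$$
\Phi_\rho\leq\liminf_n\bar\Phi_{r^n}\leq\limsup_n\bar\Psi_{f^n}\leq\Psi_\phi\ .
$$
Conversely, take $r^n\to\rho$ from lemma \ref{limsup}, and then $f^n$ from lemma \ref{backward}. By \eqref{ui} the $f^n$ are uniformly integrable, so a subsequence converges weakly in $L^1$ to a profile $\phi$. Lemma \ref{cont} gives $C_{\rho_k}[\phi_i]=\rho_i$. Along the subsequence,
$\Psi_\phi\leq\liminf\bar\Psi_{f^n}\leq\limsup\bar\Phi_{r^n}\leq\Phi_\rho$.
\end{proof}

We can now solve the variational problem.

\begin{Th}\label{ThVar}
Let $\rho$ be a $k$-profile, $k\geq2$.
\begin{itemize}
\item[(i)] Every $\psi\in\F(\rho)$ satisfies $\sum_{i<k}\int(\psi_i-\theta)_+\geq\Phi_\rho(\theta)$ for all $\theta$. Some $\psi\in\F(\rho)$ gives equality for all $\theta$. We call such a $\psi$ \emph{optimal}.
\item[(ii)] For every lower semicontinuous convex $h:\mathbb R\to(-\infty,+\infty]$,
$$
\min_{\psi\in\F(\rho)}\ \sum_{i<k}\int_\Lambda h(\psi_i)=\int_0^{k-1}h(F_\rho'(s))\,ds\ ,
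$$
and every optimal $\psi$ is a minimizer. If $h$ is one of the entropies of section \ref{models} and the minimum is finite, there are no other minimizers.
\item[(iii)] If $\psi$ and $\widetilde\psi$ are optimal, then $\widetilde\psi(u)$ is a permutation of $\psi(u)$ for a.e.\ $u$.
\end{itemize}
\end{Th}
\begin{proof}
(i) Since $\psi_k=\rho_k$, the claim says that $\Psi_\rho(\theta)$ is the minimum of $\sum_{i\leq k}\int(\psi_i-\theta)_+$ over the fiber, with a minimizer independent of $\theta$. This is trivial for $k=1$. It passes from $k-1$ to $k$ by \eqref{rec} and proposition \ref{recursion}.

(ii) Place the first $k-1$ components of an optimal element side by side, and let $\sigma$ be their decreasing rearrangement on $[0,k-1]$. Then
$$
\Phi_\rho(\theta)=\int(\sigma-\theta)_+=\max_s\Big\{\int_0^s\sigma-\theta s\Big\}\ .
$$
Two concave functions with the same conjugate agree in the interior of their domain, so $F_\rho'=\sigma$ a.e.

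The sum $\sum_{i<k}\int\psi_i$ is constant on the fiber. So (i) gives the claim when $h$ is an affine function plus a finite positive combination of functions $(\cdot-\theta)_+$. A general $h$ is an increasing limit of these. For the two entropies, Taylor's formula shows that a $\psi$ of finite cost exceeds the minimum by
$$
\int h''(\theta)\Big[\sum_{i<k}\int(\psi_i-\theta)_+-\Phi_\rho(\theta)\Big]d\theta\ ,
$$
where $\theta$ runs over the domain of $h$. The bracket is continuous, nonnegative, and zero outside that domain. Since $h''>0$, minimizers are optimal.

(iii) Fix $\theta$ with $|\{\sigma=\theta\}|=0$, which excludes only countably many values. Take admissible tuples $A^n$ that approach the supremum defining $\Phi_\rho(\theta)$. Along a subsequence, $\sum_i\mathbf 1_{A_i^n}$ converges weakly$^*$ in $L^\infty$ to some $\nu$.

Let $\psi$ be optimal and $g\in L^\infty$. Subtracting $\epsilon g$ from all components commutes with $\mathcal C_k$ and does not change the sets $Z_j$. Applying (i) to $\rho-\epsilon g$, we obtain
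$$
\sum_{i<k}\int(\psi_i-\theta-\epsilon g)_+\geq\sum_{i<k}\int(\psi_i-\theta)_+-\epsilon\int g\nu\qquad\text{for all }\epsilon\in\mathbb R\ .
$$
The left side is differentiable at $\epsilon=0$, where equality holds. Since $g$ is arbitrary, $\#\{i<k:\psi_i(u)>\theta\}=\nu(u)$ a.e. The right side does not depend on $\psi$, and a countable dense set of values of $\theta$ gives (iii).
\end{proof}

\section{LDP for multiclass processes}\label{ldp}

\begin{Th}\label{ThASEP}
Let $k\geq2$, $0<m_1<\dots<m_k<1$ and $q_N\in[0,1)$. Consider the $k$-class ASEP on $\mathbb Z_N$ with $q=q_N$, under its invariant measure. If $N(1-q_N)\to\infty$, then $\pi_N$ satisfies an LDP with speed $N$ and good rate function
\begin{equation}\label{main}
S_k(\rho)=\int_\Lambda h(\rho_k(u))\,du+\int_0^{k-1}h(F_\rho'(s))\,ds-\sum_{i=1}^kh(m_i)
\end{equation}
on the $k$-profiles with masses $m_1,\dots,m_k$, and $S_k=+\infty$ elsewhere. Here $F_\rho$ is the concave envelope of definition \ref{defF}. If $N(1-q_N)\not\to\infty$, this LDP fails.
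\end{Th}
\begin{proof}
The first claim follows from proposition \ref{start}, lemma \ref{equiv} and theorem \ref{ThVar}(ii).

Suppose that $N(1-q_N)\leq\lambda$ along a subsequence. The pair $(\eta_1,\eta_2)$ is a $2$-class process, so by contraction it suffices to treat $k=2$. In this case the stationary weight of a configuration is proportional to the trace of a product of matrices $D$, $A$, $E$, which stand for first class particles, second class particles and holes (\cite{DJLS}; see \cite[section 3]{PEM}, where space is reflected). They have nonnegative entries, $D$ and $E$ dominate the identity entrywise, and
$$
DE-qED=(1-q)(D+E)\ ,\qquad DA-qAD=AE-qEA=(1-q)A\ .
$$
Entrywise, therefore,
$$
qED\leq DE\leq(2-q)ED\ ,\qquad qAD\leq DA\leq AD\ ,\qquad qEA\leq AE\leq EA\ .
$$
So exchanging two neighbors changes a weight by a factor at most $1/q$.

Divide the ring into $n$ blocks of nearly equal length. Two configurations with the same number of particles of each class in each block are connected by at most $N^2/n$ exchanges. For large $N$, the probability of a configuration is thus at most $e^{2\lambda N/n}$ divided by the number of configurations with its block counts.

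Take a nonconstant step function $0<f<m_2$ of mass $m_1$, and put $\rho(u):=(f(nu),m_2)$. This profile has averages $m_1,m_2$ on each block. Count configurations by Stirling's formula. For any $\epsilon>0$, a small enough neighborhood of $\rho$ has probability at most $\exp\{-N(K-2\lambda/n-\epsilon)\}$, where
$$
K:=\int\widetilde h(f)-\widetilde h(m_1)\ ,\qquad \widetilde h(x):=x\log x+(m_2-x)\log(m_2-x)\ .
$$
On the other hand $\rho\in\F(\rho)$, so $S_2(\rho)\leq\int h(f)-h(m_1)$. The last quantity is less than $K$, because $\widetilde h-h$ is strictly convex. For large $n$ and small $\epsilon$ this contradicts the lower bound of the LDP.
\end{proof}

Proposition \ref{start} and theorem \ref{ThVar}(ii) also give the result for the second model.

\begin{Th}\label{ThHAD}
Let $k\geq2$ and $0<m_1<\dots<m_k$. Under the invariant measure of the $k$-class HAD process, $\pi_N$ satisfies an LDP with speed $N$. The rate function is good, is given by \eqref{main} with $h(x)=x\log x$ on the $k$-profiles with masses $m_1,\dots,m_k$, and is $+\infty$ elsewhere.
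\end{Th}

\section{Two and three classes}\label{few}

For an interval $I$, let $f^I$ be the derivative of the concave envelope on $I$ of a primitive of $f$. Thus
$$
\int_I(f^I-\theta)_+=\max_{v\in\overline I}\int_{\inf I}^v(f-\theta)\ .
$$
A \emph{$j$-arc} is a connected component of the complement of $Z_j$, lifted to $\mathbb R$. In sums, intervals are counted modulo integer translations.

For $k=2$ the maps $T_t$ are numbers, and the admissible sets are the finite unions of intervals with left endpoints in $Z_1$. These approximate in measure any union of a measurable subset of $Z_1$ with initial segments of $1$-arcs. The middle term of \eqref{main} is therefore
$$
\int_{Z_1}h(\rho_1)+\sum_{I\text{ $1$-arc}}\int_Ih(\rho_1^I)\ .
$$
This is the formula of \cite[section 8]{G}, with one adjustment. There, $\{\rho_1=\rho_2\}$ is written as a countable union of intervals up to a null set. This is not always possible, as a nowhere dense closed set of positive measure shows. The formulation with $Z_1$ covers all profiles.

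For $k=3$ the arcs interact. Call a $2$-arc $(a,c)$ and a $1$-arc $(b,d)$ \emph{linked} if
$$
a<b\leq c<d\ .
$$
Each arc is linked to at most one other. Let $\mathcal I$ be the family of all $1$-arcs and $2$-arcs, with multiplicity, after each linked pair has been replaced by $(a,d)$ and $(b,c)$.

\begin{Th}\label{Th3}
For every $3$-profile $\rho$, the fiber has exactly one optimal element, and
$$
\int_0^2h(F_\rho')=\int_{Z_1}h(\rho_1)+\int_{Z_2}h(\rho_2)+\sum_{I\in\mathcal I}\int_Ih(\rho_2^I)\ .
$$
\end{Th}
\begin{proof}
It is enough to take $h=(\cdot-\theta)_+$, since these functions determine the distribution of $F'_\rho$. Call the right side $R(\theta)$. Recall that $\rho_1=\rho_2$ a.e.\ on $1$-arcs.

\emph{Upper bound.} Select finitely many linked pairs, so that the integrals of $|\rho_2-\theta|$ over the arcs of the other linked pairs sum to at most $\epsilon$. Let $P$ be any partition that contains the points $c$ of the selected pairs. At these points define $T_te_1=e_2$ and $T_te_2=0$. At the other points let $T_t$ be diagonal, with $j$-th entry $0$ on $Z_j$ and $1$ elsewhere. This is a $\rho$-chain.

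Consider a subchain, of type $w$. On an unlinked $j$-arc, $w_j$ is nonincreasing. For a selected pair, $w_1$ is nonincreasing on $(b,c)$, and so is the function equal to $w_2$ on $(a,c]$ and to $w_1$ on $(c,d)$. Hence $D_\theta\leq R(\theta)+\epsilon$. Since admissibility is preserved under refinement, $\Phi_\rho\leq R$.

\emph{Lower bound.} Let $\psi\in\F(\rho)$ and $\phi:=C_{\psi_2}[\psi_1]$. Let $z,x,y$ be the three fluxes, so that
$$
\psi_1=\phi+z'\ ,\qquad\phi=\rho_1+x'\ ,\qquad\psi_2=\rho_2+y'\ .
$$
We have $0\leq x\leq y$. By \eqref{sko}, $x=0$ on $Z_1\cup Z_2$ and $y=0$ on $Z_2$. On $\{z>0\}$ we have $\phi=\psi_2$, and so $(y-x)'=\rho_1-\rho_2\leq0$. With $Y:=y+z$ it follows that
\begin{equation}\label{pair}
\{\psi_1,\psi_2\}=\{\rho_1+x',\rho_2+Y'\}\quad\text{a.e.}
\end{equation}

Let $K$ be a component of $\{Y>x\}$. At a point of $K$ where $y=x$ we have $z>0$, so $y=x$ on a right neighborhood. Hence, if $p\in K\cap Z_2$, then $y=x$ and $\rho_1=\rho_2$ on $K\cap(p,\infty)$. Thus no point of $K\cap Z_1$ lies to the right of a point of $K\cap Z_2$. In particular $K\neq\mathbb R$, so $K$ is bounded.

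If $K$ misses $Z_1$, put $\tau:=\inf K$. Otherwise let $\tau$ be the first point of $K\cap Z_2$, or $\sup K$ if there is none. Set $(Q_1,Q_2):=(Y,x)$ on each $K\cap(\tau,\infty)$, and $(Q_1,Q_2):=(x,Y)$ everywhere else. This pair has the following properties.
\begin{itemize}
\item The exchange takes place only where $\rho_1=\rho_2$. So \eqref{pair} holds with $Q_1',Q_2'$ in place of $x',Y'$, where $Q_j'$ stands for $x'$ or $Y'$ accordingly.
\item The left limit at $p\in Z_1$ is $(0,Y(p))$, and the right limit at $p\in Z_2$ is $(Y(p),0)$.
\item Jumps occur only at points $c$ of linked pairs. Indeed, if $\tau\in K$, then $c=\tau$ ends a $2$-arc and $b=\max(K\cap Z_1)$ begins a $1$-arc, and $a\leq\inf K<b\leq c<\sup K\leq d$.
\end{itemize}
In particular $Q_j'=0$ a.e.\ on $Z_j$.

We now attach a function $Q_I$ to each $I\in\mathcal I$. On an unlinked $j$-arc it is $Q_j$. For a linked pair, it is $x$ on $(b,c)$, while on $(a,d)$ it is $Q_2$ before $b$, then $Y$ on $[b,c]$, then $Q_1$ after $c$. By the properties above, $Q_I$ is continuous and nonnegative, and it vanishes at both ends of $I$. At each point it equals $x$ or $Y$, so it is absolutely continuous. Moreover
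$$
\sum_{i\leq2}\int(\psi_i-\theta)_+=\sum_{j\leq2}\int_{Z_j}(\rho_j-\theta)_++\sum_{I\in\mathcal I}\int_I(\rho_2+Q_I'-\theta)_+\ .
$$
Let $v$ be the right end of the initial segment $\{\rho_2^I>\theta\}$ of $I$. Then
\begin{equation}\label{each}
\int_I(\rho_2+Q_I'-\theta)_+\geq\int_{\inf I}^v(\rho_2+Q_I'-\theta)=\int_I(\rho_2^I-\theta)_++Q_I(v)\ .
\end{equation}
Taking $\psi$ optimal gives $\Phi_\rho\geq R$.

\emph{Uniqueness.} For an optimal $\psi$, \eqref{each} is an equality for all $I$ and $\theta$. So $\rho_2+Q_I'$ is $\geq\theta$ before $v$ and $\leq\theta$ after $v$, which forces $\rho_2+Q_I'=\rho_2^I$. This determines all the $Q_I$, and hence $x$, $Y$ and $\phi$. Put $g:=\rho_2+Y'-\phi$. Then $\int g>0$, $z'\leq g$ and $z(g-z')=0$. After the reflection $u\mapsto-u$ this is \eqref{sko} with $f=0$. So $z$ is determined, and with it $\psi$.
\end{proof}

\section{More classes}\label{many}

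The examples below have integer values. An increasing affine map, which commutes with collapsing, turns them into densities with values in $(0,1)$.

Since $C_g[f]\in\{f,g\}$ a.e., for any $\psi\in\F(\rho)$ each distinct entry of $\rho(u)$ occurs in $\psi(u)$. Remove one copy of each, and call $\psi$ \emph{flat} if all the remaining entries vanish a.e. The number of remaining entries at $u$ and their total integral depend only on $\rho$. By Jensen's inequality, a flat element is therefore optimal.

\begin{Pro}
For every $k\geq5$, and for both models, there is a profile of finite rate for which the minimizer in \eqref{var} is not unique.
\end{Pro}
\begin{proof}
Divide $\Lambda$ into nine intervals, whose lengths in units of $1/24$ are given in the first row:
$$
\begin{array}{c|rrrrrrrrr}
&2&2&2&1&1&4&4&4&4\\ \hline
\psi_1&-4&-4&-4&-4&0&0&0&0&0\\
\psi_2&-3&-3&-2&0&-4&0&0&0&1\\
\psi_3&-2&0&0&-2&-2&-1&0&1&2\\
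\psi_4&0&-2&0&0&0&0&0&2&3\\
\psi_5=\rho_5&-1&-1&-1&-1&-1&0&1&3&4\\ \hline
\rho_1&-4&-4&-4&-4&-4&-1&0&1&1\\
\rho_2&-3&-3&-2&-2&-2&-1&0&1&1\\
\rho_3&-2&-2&-1&-1&-1&0&0&1&2\\
\rho_4&-1&-1&-1&-1&-1&0&1&2&3
\end{array}
$$
Let $\widetilde\psi$ be obtained by exchanging $\psi_3$ and $\psi_4$ on the second, fourth and fifth intervals. A direct check of \eqref{sko}, with all fluxes vanishing at the origin, gives
\begin{align*}
C_{\psi_2}[\psi_1]&=(-4,-4,-4,-4,-4,0,0,0,1)\ ,& C_{\psi_3}[\psi_2]&=\rho_2\ ,\\
C_{\widetilde\psi_3}[\psi_2]&=(-3,-3,-2,0,-4,-1,0,1,1)\ ,& C_{\psi_4}[\psi_3]&=\widetilde\psi_3\ ,\\
C_{\widetilde\psi_4}[\widetilde\psi_3]&=(-2,-2,0,-2,-2,0,0,1,2)\ .
\end{align*}
Collapsing each of these on the next component gives the corresponding $\rho_i$, which later collapsings leave unchanged. Also $C_{\psi_5}[\psi_4]=C_{\psi_5}[\widetilde\psi_4]=\rho_4$. So $\psi$ and $\widetilde\psi$ lie in $\F(\rho)$, and both are flat. For $k>5$, append larger constant components.
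\end{proof}

We finally show that Horn's problem is contained in \eqref{var}. Let $\alpha,\beta,\gamma\in\mathbb R^p$ have positive, strictly decreasing entries with $\sum\alpha_j+\sum\beta_j=\sum\gamma_j$, scaled so that $\alpha_1+\beta_1+\gamma_1=1$. Divide $\Lambda$ into consecutive intervals
$$
I_1^\alpha,\dots,I_p^\alpha,\ I_1^\beta,\dots,I_p^\beta,\ I_p^\gamma,\dots,I_1^\gamma\ ,
$$
where $|I_j^\alpha|=\alpha_j-\alpha_{j+1}$ with $\alpha_{p+1}=0$, and likewise for $\beta$ and $\gamma$. Define a $(p+2)$-profile by
$$
\rho=\begin{cases}
(\dots,-3,-2,-1,\dots,-1)&\text{on }I_j^\alpha\ ,\\
(-1,\dots,-1,0,\dots,0)&\text{on }I_j^\beta\ ,\\
(1,\dots,1,2,3,\dots)&\text{on }I_j^\gamma\ ,
\end{cases}
$$
where in each case the value $\pm1$ occurs $j+1$ times. For any element of the fiber, the remaining entries have total integral $\sum_j(\gamma_j-\alpha_j-\beta_j)=0$. So the rate equals the bound from Jensen's inequality exactly when a flat element exists.

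\begin{Pro}
The fiber $\F(\rho)$ contains a flat element if and only if there are Hermitian matrices with spectra $\alpha$ and $\beta$ whose sum has spectrum $\gamma$.
\end{Pro}
\begin{proof}
We use Klyachko's criterion (\cite{K}; see also \cite{F}). Such matrices exist if and only if a space $E$ of dimension $p$ has three complete flags $E^\alpha,E^\beta,E^\gamma$, indexed by dimension, such that every subspace $U$ satisfies
$$
\Delta(U):=\sum_j\Big[|I_j^\gamma|\dim(U\cap E_j^\gamma)-|I_j^\alpha|\dim\frac U{U\cap E^\alpha_{p-j}}-|I_j^\beta|\dim\frac U{U\cap E^\beta_{p-j}}\Big]\leq0\ .
$$
The condition is open, so the flags can then be taken pairwise transversal. By theorem \ref{ThVar}(i), a flat element exists if and only if $\Phi_\rho(0)\leq v:=\sum_j\int_{Z_j}(\rho_j)_+$.

It suffices to consider partitions that contain the endpoints of the $3p$ intervals. Let $I_t$ be the last cell of $I_p^\beta$. The levels that must be cut are $1,\dots,p+1-j$ on $I_j^\alpha$, the level $j+1$ on $I_j^\beta$, and $j+1,\dots,p+1$ on $I_j^\gamma$.

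Suppose that the flags exist. On the cells of $I_j^\alpha$, $I_j^\beta$, $I_j^\gamma$ put respectively $E/E^\alpha_{p-j}$, $E$, $E_j^\gamma$, with the flags induced by $E^\beta$. Join them by the natural maps, and by zero from $I_1^\alpha$ to $I_1^\gamma$. Place these flags at the levels that need not be cut, and add at each other level a line on which the maps vanish. This is a $\rho$-chain.

We apply \eqref{sum}. The added lines contribute at most $v$ to $D_0$. Take a subchain of the other summand, with $W_t=U$. It lies in $U\cap E_j^\gamma$ on $I_j^\gamma$, and it contains the image of $U$ on $I_j^\alpha$ and $I_j^\beta$. So it contributes at most $\Delta(U)\leq0$. Hence $\Phi_\rho(0)\leq v$.

Suppose that the flags do not exist. Since $\Delta$ takes finitely many values, there is $\kappa>0$ with $\max_U\Delta(U)\geq\kappa$ for all flags. Take any $\rho$-chain on a fine partition, and a subspace $E\subset V_t$ of dimension $p$ containing the image of $T_t$. Disregard the first and last $p+1$ cells of each interval. The cuts then imply:
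\begin{itemize}
\item for $I_s\subset I_j^\gamma$, the composite map $V_s\to E$ kills $V_s^{j+1}$, so it has rank at most $j$;
\item for $I_s\subset I_j^\beta$, the map $E\to V_s/V_s^{j+2}$ has rank at most $j$;
\item for $I_s\subset I_j^\alpha$, the map $E\to V_s$ has image in $V_s^{p+2-j}$, so it has rank at most $j$.
\end{itemize}
The images in the first family are nested, and so are the kernels in each of the other two. We can therefore choose flags such that $E_j^\gamma$ contains the images, and $E^\beta_{p-j}$, $E^\alpha_{p-j}$ lie in the respective kernels.

Take $U$ with $\Delta(U)\geq\kappa$. Let $W_s$ be the preimage of $U$ on the $I_j^\gamma$ and its image on the $I_j^\beta$ and $I_j^\alpha$. In the last $p+1$ cells of $I_1^\gamma$, add the images of the first space of $I_1^\alpha$. These images vanish, because that space lies in $V^{p+1}$ and level $p+1$ is cut at the end of $I_1^\gamma$. So $W$ is a subchain. By the three statements above, $D_0(W)\geq v+\Delta(U)-o(1)$ as the mesh tends to zero. Hence $\Phi_\rho(0)\geq v+\kappa$.
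\end{proof}

\end{document}
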